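\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,mathrsfs,cite}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}

\def\D{\mathrm{D}}
\def\d{\mathrm{d}}
\def\id{\mathrm{id}}
\def\I{\mathscr{I}}
\def\Cset{\mathbb{C}}
\def\Kset{\mathbb{K}}
\def\Nset{\mathbb{N}}
\def\Rset{\mathbb{R}}
\def\Sset{\mathbb{S}}
\def\Tset{\mathbb{T}}
\def\Zset{\mathbb{Z}}
\def\epsilon{\varepsilon}

\numberwithin{equation}{section}

\begin{document}

\title[An elementary proof of nonintegrability]%
{An elementary proof of nonintegrability near resonant periodic orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A theorem of Yagasaki says that if a certain contour integral along a resonant
periodic orbit of a nearly integrable system is nonzero, then near that orbit
the system is not Bogoyavlenskij-integrable by means of functions and vector
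fields meromorphic in the state variables and the small parameter. The known
proof rests on the Ayoul--Zung extension of the Morales--Ramis theory. We give a
short, self-contained proof by power series and linear algebra, in which the
iterates of a return map are differentiated with respect to the number of
iterations. We also prove the corresponding criterion for time-periodic
perturbations of single-degree-of-freedom Hamiltonian systems, without
action-angle variables, and give two examples.
\end{abstract}
\maketitle


\section{Introduction}

Our subject is the nearly integrable system
\begin{equation}
\dot{I}=\epsilon h(I,\theta;\epsilon),\quad
\dot{\theta}=\omega(I)+\epsilon g(I,\theta;\epsilon),\quad
(I,\theta)\in\Rset^\ell\times\Tset^m,
\label{eqn:sys}
\end{equation}
with $\ell,m\in\Nset$, $\Tset^m=(\Rset/2\pi\Zset)^m$ and a small parameter
$\epsilon$. The functions $\omega$, $h$ and $g$ are meromorphic, and all
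variables, including time, are allowed to take complex values. No Hamiltonian
structure is assumed, so integrability is understood as in \cite{B98}. For
vector fields $X,Y$ and a function $F$ we write $X(F)=\D F\,X$ and
$[X,Y]=\D Y\,X-\D X\,Y$.

\begin{dfn}[Bogoyavlenskij]
\label{dfn:int}
An $N$-dimensional system $\dot{z}=f(z)$ is \emph{meromorphically integrable}
in an open set $U$ if, for some $q\in\{1,\ldots,N\}$, there are meromorphic
vector fields $f_1=f,f_2,\ldots,f_q$ and meromorphic functions
$F_1,\ldots,F_{N-q}$ on $U$ with these properties:
\begin{enumerate}
\item[\rm(i)]
all the brackets $[f_j,f_k]$ and all the derivatives $f_j(F_k)$ vanish;
\item[\rm(ii)]
each of the families $f_1,\ldots,f_q$ and $\D F_1,\ldots,\D F_{N-q}$ is linearly
independent at almost every point.
\end{enumerate}
\end{dfn}

Yagasaki \cite[Theorem~2.1]{Y22} gave a criterion, in terms of one contour
integral along a resonant periodic orbit, which rules out integrability of
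\eqref{eqn:sys} with $f_j$ and $F_k$ meromorphic also in $\epsilon$ near
$\epsilon=0$. From it he derived a Melnikov-type criterion for forced planar
Hamiltonian systems \cite[Theorem~3.1]{Y22}. The proof is given in his paper
\cite{Y24} on the restricted three-body problem. Following Morales-Ruiz
\cite{M02}, he takes $\epsilon$ as a state variable. He finds two noncommuting
unipotent monodromy matrices of the variational equation, and shows that they
lie in the identity component of its differential Galois group.

The difficult step, from this fact to nonintegrability, is supplied by a theorem
of Ayoul and Zung \cite{AZ10}. They use a cotangent lift to reduce it to the
Hamiltonian theory of Morales-Ruiz, Ramis and Sim\'o \cite{MR01,MRS07}. In that
theory the first integrals, which may be singular or dependent along the whole
orbit, are replaced by their lowest-order terms. One then needs Ziglin's lemma
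\cite{Z82} to make these terms independent, Picard--Vessiot theory to make them
invariants of the Galois group, and a Poisson bracket argument to obtain
commutativity. Another route, due to Casale \cite{C09}, goes through the
Malgrange pseudogroup.

Here we prove both theorems of \cite{Y22} without any of these tools. We keep
Yagasaki's two matrices, but work with the nonlinear return maps of which they
are the linear parts. These maps preserve $f_j$ and $F_k$ exactly, so no
lowest-order terms have to be taken. By unipotence, the Taylor coefficients of
the $s$th iterate of either map are polynomials in $s$. Differentiating at $s=0$
gives two formal vector fields, and Definition~\ref{dfn:int} shows in a few
lines that they commute. Hence the two matrices commute, a contradiction. The
formal vector fields are the classical infinitesimal generators of local
holomorphic dynamics \cite{E75,R09}. Our contribution is to observe that they
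can replace the whole Galoisian part of the proof.

Section~2 contains the general criterion and its proof. Section~3 treats
time-periodic perturbations of single-degree-of-freedom Hamiltonian systems.
In Section~4 we revisit the Duffing oscillator, and show by an example how the
word ``near'' has to be read in the second half of the criterion. Appendix~A
records the earlier work closest to each step of the proof.


\section{General Criterion}

The two hypotheses of \cite{Y22} are as follows.
\begin{enumerate}
\item[\bf(A1)]
There are $I^\ast\in\Rset^\ell$ and $\omega^\ast>0$ with
$\omega(I^\ast)/\omega^\ast\in\Zset^m\setminus\{0\}$.
\item[\bf(A2)]
For the phase $\theta\in\Tset^m$ there is a closed loop $\gamma_\theta$ in
$\Cset$ with
\[
\I(\theta):=\D\omega(I^\ast)
\int_{\gamma_\theta}h(I^\ast,\omega(I^\ast)\tau+\theta;0)\,\d\tau\neq0.
\]
\end{enumerate}
Put $T^\ast=2\pi/\omega^\ast$. In \cite{Y22} the loop is also asked to avoid the
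lines $i\Rset$ and $T^\ast+i\Rset$; we do not need this.

With $z=(\epsilon,I,\theta)\in\Cset\times\Cset^\ell\times(\Cset/2\pi\Zset)^m$,
we write \eqref{eqn:sys} as
\begin{equation}
\dot{z}=f(z):=\bigl(0,\ \epsilon h(I,\theta;\epsilon),\
\omega(I)+\epsilon g(I,\theta;\epsilon)\bigr).
\label{eqn:ext}
\end{equation}
The \emph{resonant periodic orbits} are the solutions
\[
z_\theta(\tau)=(0,I^\ast,\omega(I^\ast)\tau+\theta),\quad\theta\in\Tset^m,
\]
and we let $\tau$ range over a domain $\Gamma\subset\Cset/T^\ast\Zset$. We write
$\gamma_\theta\subset\Gamma$ if the projection of $\gamma_\theta$ lies in
$\Gamma$. As is implicit in \cite{Y22,Y24}, the variational equation along an
orbit in (A2) is supposed to be defined. That is, $\omega$ is holomorphic at
$I^\ast$, and $h$ and $g$ are meromorphic near the curve $z_\theta(\Gamma)$,
which is not contained in their polar sets.

Suppose that \eqref{eqn:sys} is integrable with vector fields and first
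integrals that are meromorphic in $(\epsilon,I,\theta)$ on an open set $U$. Give
the vector fields a zero $\epsilon$-component and add $\epsilon$ to the first
integrals. This makes \eqref{eqn:ext} meromorphically integrable in $U$. It
therefore suffices to prove the criterion in the following form.

\begin{thm}[Yagasaki]
\label{thm:main}
Assume {\rm(A1)}, and let $\Gamma\subset\Cset/T^\ast\Zset$ be any domain that
contains $\Rset/T^\ast\Zset$.
\begin{enumerate}
\item[\rm(i)]
If {\rm(A2)} holds for $\theta=\theta_0$ with $\gamma_{\theta_0}\subset\Gamma$,
then \eqref{eqn:ext} is not meromorphically integrable in any neighborhood of
$z_{\theta_0}(\Gamma)$.
\item[\rm(ii)]
Let {\rm(A2)} hold with $\gamma_\theta\subset\Gamma$ for all $\theta$ in a dense
set $\Delta\subset\Tset^m$, and let $\theta_0\in\Tset^m$ be arbitrary. Then
\eqref{eqn:ext} is not meromorphically integrable in the $\rho$-neighborhood of
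$z_{\theta_0}(\Gamma)$ for any $\rho>0$. If the loops $\gamma_\theta$ with
$\theta\in\Delta$ close to $\theta_0$ stay in a compact subset of $\Gamma$, the
same is true of every neighborhood of $z_{\theta_0}(\Gamma)$.
\end{enumerate}
\end{thm}

\begin{rmk}
\label{rmk:near}
Both conclusions are stated in {\rm\cite{Y22}} as nonintegrability ``near'' the
orbit, with no specification of the neighborhood. The density argument for
part~{\rm(ii)}, in {\rm\cite{Y24}} as well as here, requires the neighborhood to
contain nearby orbits, and our formulation makes this explicit. For arbitrary
neighborhoods and unrestricted loops part~{\rm(ii)} would be false; see
Section~{\rm4.2}.
\end{rmk}

We first consider a general system $\dot{z}=f(z)$ on an open subset $U$ of
$\Cset^N$, where some coordinates may be taken modulo $2\pi$. Let
$\bar{z}:\Gamma'\to U$ be a solution defined on a domain
$\Gamma'\subset\Cset/T^\ast\Zset$, with $f$ holomorphic at every point of
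$\bar{z}(\Gamma')$. Fix $\tau_0\in\Gamma'$. For a loop $c$ in $\Gamma'$ based at
$\tau_0$, the \emph{monodromy matrix} $M_c$ sends the initial value of a
solution of the variational equation $\dot{\zeta}=\D f(\bar{z}(\tau))\zeta$ to
its value after continuation along $c$. A matrix $M$ is \emph{unipotent} if
$M-\id$ is nilpotent.

\begin{prop}
\label{prop:key}
If $\dot{z}=f(z)$ is meromorphically integrable in $U$, then any two unipotent
monodromy matrices $M_c$ and $M_{c'}$ commute.
\end{prop}

\begin{proof}
Take $\bar{z}(\tau_0)$ as the origin, and let $f_j,F_k$ be as in
Definition~\ref{dfn:int}. Let $\Kset$ be the field of fractions of the ring
$\Cset[[z]]$ of formal power series in $z_1,\ldots,z_N$. It contains all
meromorphic germs at $0$. Since we compute in $\Kset$, it will not matter
whether $f_j$ and $F_k$ are singular or dependent along the orbit.

\smallskip\noindent
\emph{Step 1: The return map.}
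Cut $c$ into short arcs with time increments $t_1,\ldots,t_p\in\Cset$, and put
$A=\varphi_{t_p}\circ\cdots\circ\varphi_{t_1}$, where $\varphi_t$ is the local
flow of $f$. Then $A$ is a holomorphic germ with $A(0)=0$ and $\D A(0)=M_c$.
Since $f(F_k)=0$ and $[f,f_j]=0$, the expressions $F_k\circ\varphi_t$ and
$(\D\varphi_t)^{-1}(f_j\circ\varphi_t)$, which are meromorphic in $(t,z)$, have
zero $t$-derivative. So each factor of $A$ preserves $F_k$ and $f_j$. As these
are single-valued on $U$, their germs at $0$ satisfy
\begin{equation}
F_k\circ A=F_k,\quad f_j\circ A=\D A\,f_j.
\label{eqn:inv}
\end{equation}
By the chain rule, every iterate of $A$ satisfies \eqref{eqn:inv} too.

\smallskip\noindent
\emph{Step 2: Differentiating the iterates.}
Define a linear operator $L$ on $\Cset[[z]]$ by $LG=G\circ A-G$. Choose linear
coordinates in which $M_c$ is lower triangular; its diagonal entries are $1$.
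Then $L$ sends a monomial $z_{i_1}\cdots z_{i_d}$ to a series in which every
monomial has either degree greater than $d$, or degree $d$ and index sum less
than $i_1+\cdots+i_d$. Hence $L$ is nilpotent on series truncated at any fixed
degree. It follows that every Taylor coefficient of
\[
A_s(z):=\sum_{r\ge0}\binom{s}{r}L^rz,
\]
where $L$ acts on each component of $z$, is a polynomial in $s$. Moreover
$A_s(0)=0$, and for $s=0,1,2,\ldots$ the binomial theorem shows that
$A_s=(\id+L)^sz$ is the $s$th iterate of $A$. Put
\[
X=\frac{\partial A_s}{\partial s}\bigg|_{s=0}\in\Cset[[z]]^N.
\]
The linear part of $L^rz$ is $(M_c-\id)^rz$, so
\begin{equation}
X(0)=0,\quad
\D X(0)=\sum_{r\ge1}\frac{(-1)^{r-1}}{r}(M_c-\id)^r=\log M_c.
\label{eqn:log}
\end{equation}

Write $F_k=P/Q$ and $f_j=V/Q$ with holomorphic germs $P$, $V$ and
$Q\not\equiv0$. By \eqref{eqn:inv},
\[
Q\,(P\circ A_s)=(Q\circ A_s)\,P,\quad
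Q\,(V\circ A_s)=(Q\circ A_s)\,\D A_s\,V
\]
for all $s\in\Nset$. The Taylor coefficients on both sides are polynomials in
$s$, so these are identities in $s$. Their derivatives at $s=0$ are
\[
Q\,X(P)=X(Q)\,P,\quad Q\,\D V\,X=X(Q)\,V+Q\,\D X\,V.
\]
Dividing by $Q^2$, we obtain
\begin{equation}
X(F_k)=0,\quad[X,f_j]=0\quad\text{for all $j,k$}.
\label{eqn:X}
\end{equation}
In the same way $c'$ gives a formal vector field $Y$ that satisfies
\eqref{eqn:X}, with $Y(0)=0$ and $\D Y(0)=\log M_{c'}$.

\smallskip\noindent
\emph{Step 3: Commutation.}
A meromorphic minor that is nonzero almost everywhere is a nonzero element of
$\Kset$. So both families in Definition~\ref{dfn:int}(ii) are linearly
independent over $\Kset$. The common kernel of the $\D F_k$ in $\Kset^N$ thus
has dimension $q$, and $f_1,\ldots,f_q$ is a basis of it. By \eqref{eqn:X},
\[
X=\sum_{j=1}^q\lambda_jf_j,\quad Y=\sum_{k=1}^q\mu_kf_k
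\quad\text{with }\lambda_j,\mu_k\in\Kset.
\]
From $0=[f_j,Y]=\sum_kf_j(\mu_k)f_k$ we get $f_j(\mu_k)=0$ for all $j,k$, and
hence $X(\mu_k)=0$. Therefore
\[
[X,Y]=\sum_{k=1}^q\bigl(X(\mu_k)f_k+\mu_k[X,f_k]\bigr)=0.
\]
By \eqref{eqn:log}, the linear part of this identity says that $\log M_c$ and
$\log M_{c'}$ commute. So do their exponentials $M_c$ and $M_{c'}$.
\end{proof}

It remains to compute two monodromy matrices, which we do as in \cite{Y24}.

\begin{proof}[Proof of Theorem~$\ref{thm:main}$]
(i) Remove from $\Gamma$ the discrete set of $\tau$ for which $z_{\theta_0}(\tau)$
lies in the polar set of $h$ or $g$, and call the resulting domain $\Gamma'$.
With $W=\D\omega(I^\ast)$, and with $h$ and $g$ evaluated on the orbit, the
variational equation of \eqref{eqn:ext} along $z_{\theta_0}$ is
\[
\dot{\chi}=0,\quad\dot{\xi}=h\chi,\quad\dot{\eta}=W\xi+g\chi.
\]
Integrating it along a loop $c$ in $\Gamma'$ gives the unipotent matrix
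\begin{equation}
M_c=\begin{pmatrix}
1&0&0\\
a_c&\id_\ell&0\\
b_c&t_cW&\id_m
\end{pmatrix},
\label{eqn:M}
\end{equation}
where $t_c=\int_c\d\tau$, $a_c=\int_ch\,\d\tau$, and the value of
$b_c\in\Cset^m$ is irrelevant. The lower left block of
$M_cM_{c'}-M_{c'}M_c$ equals
\begin{equation}
t_cWa_{c'}-t_{c'}Wa_c.
\label{eqn:comm}
\end{equation}
Take for $c$ the circle $\Rset/T^\ast\Zset$ and for $c'$ the loop
$\gamma_{\theta_0}$, both deformed slightly into $\Gamma'$ and joined to
$\tau_0$ by paths traversed forth and back. Then $t_c=T^\ast$, $t_{c'}=0$ and
$Wa_{c'}=\I(\theta_0)$. So \eqref{eqn:comm} equals $T^\ast\I(\theta_0)\neq0$,
and Proposition~\ref{prop:key} excludes integrability.

(ii) The $\rho$-neighborhood of $z_{\theta_0}(\Gamma)$ contains
$z_\theta(\Gamma)$ whenever $|\theta-\theta_0|<\rho$. Apply (i) to such a
$\theta\in\Delta$. For the last assertion, choose a relatively compact subdomain
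$\Gamma_0$ of $\Gamma$ that contains $\Rset/T^\ast\Zset$ and the given compact
set. Every neighborhood of $z_{\theta_0}(\Gamma)$ contains a $\rho$-neighborhood
of $z_{\theta_0}(\Gamma_0)$, and the same argument applies with $\Gamma_0$ in
place of $\Gamma$.
\end{proof}


\section{Periodically Forced Single-Degree-of-Freedom Hamiltonian Systems}

We turn to the system
\begin{equation}
\dot{x}=J\D H(x)+\epsilon u(x,\nu t),\quad x\in\Rset^2,\quad
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},
\label{eqn:forced}
\end{equation}
where $\nu>0$, the functions $H:\Rset^2\to\Rset$ and
$u:\Rset^2\times\Sset^1\to\Rset^2$ are analytic, and $\D H$ is written as a
column. Its autonomous form, with state $z=(\epsilon,x,\psi)$, is
\begin{equation}
\dot{\epsilon}=0,\quad
\dot{x}=J\D H(x)+\epsilon u(x,\psi),\quad
\dot{\psi}=\nu.
\label{eqn:fext}
\end{equation}
The hypotheses of \cite[Section~3]{Y22} can be grouped as follows.
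\begin{enumerate}
\item[\bf(M1)]
For $\epsilon=0$, Eq.~\eqref{eqn:forced} has nonconstant periodic solutions
$x^\alpha(t)$, with periods $T^\alpha$, which depend analytically on a parameter
$\alpha$ in an interval.
\item[\bf(M2)]
At some $\alpha=\alpha^{l/n}$ we have $\d T^\alpha/\d\alpha\neq0$ and
$nT^\alpha=2\pi l/\nu=:T^\ast$, with coprime $l,n\in\Nset$.
\end{enumerate}
From now on $\alpha=\alpha^{l/n}$. Let $\Gamma\subset\Cset/T^\ast\Zset$ be a
domain containing $\Rset/T^\ast\Zset$, and put
\[
z_\phi(\tau)=(0,x^\alpha(\tau),\nu\tau+\phi),\quad\phi\in\Sset^1.
\]

In \cite{Y22} the system is brought to the form \eqref{eqn:sys} by action-angle
variables built from the family $x^\alpha$. This presupposes that the family
continues meromorphically to the complex times in question. We use only that
$x^\alpha(\tau)$ and $\partial_\alpha x^\alpha(\tau)$ are meromorphic on the
preimage of $\Gamma$ in $\Cset$, and we delete the poles of $x^\alpha$ from
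$\Gamma$. As in Section~2, when an integral along $z_\phi$ is considered, $H$
and $u$ are meromorphic near $z_\phi(\Gamma)$ and their polar sets do not
contain this curve.

\begin{thm}[Yagasaki]
\label{thm:forced}
Assume {\rm(M1)} and {\rm(M2)}. If for $\phi=\phi_0$ there is a closed loop
$\gamma_\phi$ in $\Cset$ with $\gamma_\phi\subset\Gamma$ and
\begin{equation}
\hat{\I}(\phi):=\int_{\gamma_\phi}\D H(x^\alpha(\tau))\cdot
u(x^\alpha(\tau),\nu\tau+\phi)\,\d\tau\neq0,
\label{eqn:mel}
\end{equation}
then \eqref{eqn:fext} is not meromorphically integrable in any neighborhood of
$z_{\phi_0}(\Gamma)$. If such loops exist for a dense set of $\phi\in\Sset^1$,
then the conclusions of Theorem~{\rm\ref{thm:main}(ii)} hold for
\eqref{eqn:fext} and every orbit $z_{\phi_0}$, $\phi_0\in\Sset^1$.
\end{thm}

\begin{proof}
Let $\Gamma'$ be $\Gamma$ minus the discrete set where the orbit $z_{\phi_0}$
meets the polar set of $H$ or $u$. In the variational equation the
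$\psi$-component is constant and decoupled, so we omit it. What remains is
\[
\dot{\chi}=0,\quad\dot{y}=J\D^2H(x^\alpha(\tau))\,y+u\chi.
\]
For $\chi=0$ the second equation has the solutions $v=\dot{x}^\alpha=J\D H$ and
$w=\partial_\alpha x^\alpha$. Differentiating
$x^\alpha(\tau+nT^\alpha)=x^\alpha(\tau)$ with respect to $\alpha$ gives
\begin{equation}
w(\tau+T^\ast)=w(\tau)+T^\ast Wv(\tau),\quad
W:=-\frac{1}{T^\alpha}\frac{\d T^\alpha}{\d\alpha}\neq0.
\label{eqn:shear}
\end{equation}
Since $v$ is periodic and nonzero, $v$ and $w$ are linearly independent. As
$J\D^2H$ has trace zero, their Wronskian $\kappa=\det(v,w)=\D H\cdot w$ is a
nonzero constant.

Write $y=\xi w+\eta v$, so that $\dot{\xi}w+\dot{\eta}v=u\chi$. Taking the inner
product with $\D H$ gives $\dot{\xi}=\kappa^{-1}(\D H\cdot u)\chi$, and both
$\xi$ and $\eta$ are constant when $\chi=0$. By \eqref{eqn:shear}, continuation
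along a loop $c$ fixes $v$ and replaces $w$ by $w+t_cWv$. Hence, in the
coordinates $(\chi,\xi,\eta)$ at the base point, $M_c$ has the form
\eqref{eqn:M} with $\ell=m=1$ and $a_c=\kappa^{-1}\int_c\D H\cdot u\,\d\tau$.
For the real circle and $\gamma_{\phi_0}$, the quantity \eqref{eqn:comm} equals
$T^\ast W\hat{\I}(\phi_0)/\kappa\neq0$. Proposition~\ref{prop:key} gives the
first assertion. The second follows from it exactly as in
Theorem~\ref{thm:main}(ii).
\end{proof}

\begin{rmk}
Suppose that $u$ is holomorphic at $(x^\alpha(\tau),\nu\tau+\phi)$ for all
$\tau\in\Gamma$ and $\phi\in\Sset^1$, and that \eqref{eqn:mel} holds for one
$\phi$. The integral over that same loop is analytic in $\phi\in\Sset^1$, so it
has finitely many zeros. Theorem~{\rm\ref{thm:forced}} then gives
nonintegrability in every neighborhood of every orbit $z_\phi(\Gamma)$.
\end{rmk}


\section{Examples}

\subsection{Duffing oscillator}
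The principal example of \cite{Y22} is
\[
\dot{x}_1=x_2,\quad
\dot{x}_2=-ax_1-x_1^3+\epsilon(\beta\cos\nu t-\delta x_2),
\]
with $a\in\{0,\pm1\}$, $\beta>0$ and $\delta\ge0$. In each family of unperturbed
periodic orbits, $x_1^\alpha$ is a multiple of the Jacobi function $\mathrm{cn}$
or $\mathrm{dn}$ of a rescaled time \cite[Section~4]{Y22}. It therefore has a
nonreal simple pole $\tau^\ast$, about which it is odd. By the differential
equation, the residue $r$ satisfies $r^2=-2$.

Let $\gamma_\phi$ be a small circle around $\tau^\ast$. The function
$(x_2^\alpha)^2$ is even about $\tau^\ast$, so the damping term contributes
nothing to \eqref{eqn:mel}. Integration by parts gives
\[
\hat{\I}(\phi)
=\beta\nu\int_{\gamma_\phi}x_1^\alpha(\tau)\sin(\nu\tau+\phi)\,\d\tau
=2\pi ir\beta\nu\sin(\nu\tau^\ast+\phi),
\]
which is nonzero for all real $\phi$. Thus Theorem~\ref{thm:forced} applies to
every orbit satisfying (M2), as found in \cite{Y22}.

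\subsection{A system whose poles escape to infinity}
To justify Remark~\ref{rmk:near}, consider
\begin{equation}
\dot{I}=\epsilon\frac{I\sin\theta_1\sin\theta_2}{G(\theta)},\quad
\dot{\theta}_1=I,\quad\dot{\theta}_2=0,\qquad
G(\theta)=2-\cos\theta_1\sin\theta_2.
\label{eqn:ex}
\end{equation}
Assumption (A1) holds with $I^\ast=\omega^\ast=1$, and we take the whole
cylinder $\Gamma=\Cset/2\pi\Zset$. The integrand in (A2) is the logarithmic
derivative of $\tau\mapsto G(\tau+\theta_1,\theta_2)$. If
$\sin\theta_1\sin\theta_2\neq0$, this function has a simple zero with
$0<\mathrm{Re}\,\tau<2\pi$, and a small circle around the zero gives
$\I(\theta)=(2\pi i,0)$. So (A2) holds on a dense subset of $\Tset^2$.

On the other hand, $\mathrm{Re}\,G>0$ in the open set
$U=\{|\cos\theta_1\sin\theta_2|<2\}$, so
\[
F_1=I-\epsilon\log G(\theta),\quad F_2=\sin\theta_2
\]
are independent holomorphic first integrals there. Thus \eqref{eqn:ex} is
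integrable in $U$, with $q=1$, although $U$ contains the entire orbit
$z_{(0,0)}(\Gamma)$. In agreement with Theorem~\ref{thm:main}(ii), the set $U$
contains no $\rho$-neighborhood of this orbit, and the loops $\gamma_\theta$
leave every compact set as $\theta_2\to0$.


\appendix

\section{Relation to previous results}

The statement of Proposition~\ref{prop:key} is not new. For a nonconstant
solution it follows from the theorem of Ayoul and Zung \cite{AZ10}, because the
unipotent elements of a complex linear algebraic group lie in its identity
component. Their theorem is stronger, and we do not reprove it. Nor do we treat
the variants of (A2) considered in \cite{Y24}, which are not part of the
theorems of \cite{Y22}.

We know of no earlier proof of Theorem~\ref{thm:main} along the present lines,
but each step in the proof of Proposition~\ref{prop:key} has precedents. Return
maps along loops in a complex orbit underlie Ziglin's method \cite{Z82}. The
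germs of Step~1 are used in \cite{AZ10,MRS07} to define higher variational
equations, and Combot \cite{C17} studies a closely related group of germs under
the name of the Ziglin group.

The vector field $X$ of Step~2 is the infinitesimal generator of the unipotent
germ $A$. For its existence and the polynomial dependence of $A_s$ on $s$, see
\'Ecalle \cite{E75} and the account in \cite[Section~2]{R09}. Passing from
integer to arbitrary $s$ in an invariance relation is a standard device; Cerveau
and Lins Neto \cite[Section~2.1]{CL20}, for instance, apply it to foliations.

Step~3 is the familiar argument that symmetries tangent to the level sets of an
integrable system commute. It appears for linear vector fields, within Galoisian
proofs, in \cite{CR08,MP08}. The closest local result known to us is due to
Martelo and Sc\'ardua \cite{MS11}: a group of formal diffeomorphisms of
$(\Cset^2,0)$ tangent to the identity is abelian if it preserves two independent
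commuting formal vector fields. None of these results is assumed in Sections~2
and~3.


\end{document}
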